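# A converse to the Pullback Theorem and the classification of learning problems for structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many criteria for learning countable structures have been characterized, one at a time, by infinitary sentences. We prove a general theorem behind this phenomenon and show where it fails. For a class of families containing all finite families and all Ex-learnable families, the Pullback Theorem has a converse. Hence the subfamilies definable by $\Sigma_\alpha$ sentences form a complete invariant for continuous reducibility, and every learning criterion has a syntactic characterization on this class. For general countable families this is false: there is a Borel equivalence relation $E$ for which $E$-learnability has no such characterization. We also obtain global results on the learning hierarchy, and answer an open question by showing that $Z_0$ and $E_3$ have the same learning power.

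## 1. Introduction

Structures have domain $\omega$ and a countable relational signature. We write $\Sigma_\alpha,\Pi_\alpha$ for the usual classes of $\mathcal L_{\omega_1\omega}$-formulas, and $\Sigma^0_\alpha,\Pi^0_\alpha,\Delta^0_\alpha$ for the boldface Borel classes.

A *family* $K=(A_i)_{i\in I}$ is a nonempty countable collection of pairwise nonisomorphic structures in one signature. The set of all copies of its members is $\mathrm{LD}(K)\subseteq 2^\omega$. For an equivalence relation $E$, the family is *$E$-learnable* if isomorphism on $\mathrm{LD}(K)$ is continuously reducible to $E$. We write $E\le_{\rm Learn}F$ if every $E$-learnable family is $F$-learnable, and $\le_c$ for continuous reducibility.

Given a second family $K'=(A'_j)_{j\in J}$, a *lift* of a map $h:I\to J$ is a continuous map $\mathrm{LD}(K)\to\mathrm{LD}(K')$ sending copies of $A_i$ to copies of $A'_{h(i)}$. Write $K\le K'$ if some injection has a lift. A *criterion* is a class of families closed downward under $\le$. Every $E$-learnability is a criterion, as is each paradigm in the table below.

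### Previous work

For $\alpha\ge1$, the sets $\{i:A_i\models\varphi\}$, where $\varphi$ is a $\Sigma_\alpha$ sentence, form a topology $\tau_\alpha$ on $I$. The characterizations proved or collected by Bazhenov, Cipriani, Jain, San Mauro and Stephan [3], which build on [4, 5], can be read as separation axioms.

| Property | of $\tau_1$ | of $\tau_2$ |
|---|---|---|
| discrete | Fin | Ex, $E_0$ |
| clopen sets separate points | $Id$ | $E_3$ |
| $T_1$ | co | PL |
| points are locally closed | nUs, Dec | |
| $T_0$ | $E_{range}$ | $E_{set}$ |

A family is a *$\Sigma_\alpha$-antichain* if $\tau_\alpha$ is $T_1$, and a *$\Sigma_\alpha$-poset* if $\tau_\alpha$ is $T_0$. Cipriani, Marcone and San Mauro [7] showed that the finite Friedman–Stanley jumps of equality on $\omega$ and on $\omega^\omega$ learn exactly the $\Sigma_n$-posets, for the appropriate $n$. The authors of [3] propose characterizing further paradigms and studying the learning hierarchy. They also record as open whether $Z_0\equiv_{\rm Learn}E_3$.

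The necessity of these conditions comes from the Pullback Theorem of Knight, Miller and Vanden Boom [11]. In boldface form it says that a map with a lift is continuous for every $\tau_\alpha$. Converses are known for special configurations: pairs of structures (Ash and Knight [1]), trees of structures (Montalbán [14]), and, effectively, the pair $\{\omega,\omega^*\}$ [6]. Kihara and Montalbán [10] classify the Wadge degrees of finite Borel partitions of Baire space, but that classification does not say which degree a given family has.

### Towers

A *tower* on a nonempty countable set $I$ is an increasing sequence $\mathcal T=(\tau_\alpha)_{1\le\alpha<\omega_1}$ of second countable topologies such that:

- every $\tau_\alpha$-closed set is $\tau_{\alpha+1}$-open;
- for limit $\lambda$, $\tau_\lambda$ is generated by the earlier topologies;
- some $\tau_\eta$ is discrete.

The topologies of a family form a tower (§2). A *morphism* of towers is a map that is continuous at every level.

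Write $i\sqsubseteq_\alpha j$ if every $\tau_\alpha$-open set containing $i$ contains $j$. For a family, this is inclusion of $\Sigma_\alpha$-theories. Put
$$\uparrow_\alpha i=\{j:i\sqsubseteq_\alpha j\},\qquad [i]_\alpha=\{j:i\sqsubseteq_\alpha j\sqsubseteq_\alpha i\}.$$

**Definition.** A tower, or a family with that tower, is *finitely based* if for every $i$:

- **(F1)** $\uparrow_{\beta+1}i\in\tau_{\beta+1}$ for all $\beta\ge1$;
- **(F2)** $\uparrow_{\beta+1}i=[i]_\beta$ for all but finitely many $\beta\ge1$.

Every finite family is finitely based, whatever the Scott ranks of its members. So is every Ex-learnable family, since its $\tau_2$ is discrete.

### Results

**Theorem A (classification).**

1. If $K$ or $K'$ is finitely based, then a map $h:I\to J$ has a lift if and only if it is a morphism of towers.
2. Every tower is the tower of a family $M$ such that every morphism from the tower of any family into it lifts to $M$.

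Thus finitely based families under $\le$ are classified exactly by finitely based towers under injective morphisms. For finite $K$, we have $K\le K'$ if and only if some injection preserves inclusion of $\Sigma_\alpha$-theories for all $\alpha$.

**Theorem B (all criteria at once).**

1. Whether a finitely based family satisfies a criterion depends only on its tower. For an Ex-learnable family it depends only on $\tau_1$.
2. For each criterion and each finite $k$, there are finitely many towers such that a $k$-element family satisfies the criterion exactly when none of them has an injective morphism into its tower.
3. Let $E$ be the orbit equivalence relation of a continuous action of a Polish group on a Polish space. A finitely based $K$ is $E$-learnable if and only if there are pairwise inequivalent points $x_i$ such that $\{i:x_i\in B\}\in\tau_\alpha$ for every $\alpha$ and every invariant $\Sigma^0_\alpha$ set $B$.

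Proposition 5.2 gives a version of (3) for arbitrary $E$.

**Theorem C (limits of syntactic characterization).**

1. There are two families of graphs with the same tower, and a Borel equivalence relation on $2^\omega$ that learns exactly one of them.
2. Suppose any two members of $K$ differ on a $\Sigma_n$ sentence for some finite $n$, and $[i]_n\in\tau_{n+1}$ for all $i$ and all finite $n\ge1$. Then $K$ is finitely based if and only if, for every family $K'$ with the same tower, the identity map lifts in both directions.

So the hypothesis of Theorem A cannot be dropped, and for the families in (2) it is the exact dividing line.

Below, $E^+$ is the Friedman–Stanley jump: two sequences are $E^+$-equivalent if they meet the same $E$-classes. Every family counts as a $\Sigma_{\omega_1}$-poset.

**Theorem D (the learning hierarchy).** In (1) and (2), let $E$ have at least two classes.

1. If $E\times E\le_cE$, then for some $\gamma\le\omega_1$ the finite $E$-learnable families are exactly the finite $\Sigma_\gamma$-antichains or exactly the finite $\Sigma_\gamma$-posets. So the finitary learning degrees of such relations are well-ordered.
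2. If $(=_\omega)\times E\le_cE$, then for some $\gamma\le\omega_1$ the $E^+$-learnable families are exactly the $\Sigma_\gamma$-posets.
3. $Z_0\equiv_{\rm Learn}E_3$.
4. Every analytic quasi-order embeds into $\le_{\rm Learn}$ on Borel equivalence relations on Polish spaces.

As in [3], no computability restriction is placed on reductions. We do not give a complete invariant for families that are not finitely based.

## 2. Preliminaries and the lifting theorem

Write $(A,\bar a)\le_\beta(A',\bar b)$ if every $\Pi_\beta$ formula true of $\bar a$ in $A$ is true of $\bar b$ in $A'$. Fix $(A,\bar a)$ and $\beta\ge1$. Within any countable collection of structures, a single $\Pi_\beta$ formula defines the tuples $\bar b$ with this property: conjoin one counterexample for each tuple that lacks it.

The existential closures of these formulas, together with the finitary existential sentences, give countable bases for the topologies of a family. Scott sentences make some $\tau_\eta$ discrete. The other tower axioms are immediate.

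In any tower, $\{j:j\sqsubseteq_\alpha i\}$ is $\tau_\alpha$-closed and $[i]_\alpha$ is $\tau_{\alpha+1}$-closed. Also, for $\beta\geq 1$,
$$[i]_{\beta+1}\subseteq\ \uparrow_{\beta+1}i\ \subseteq[i]_\beta=\bigcap_{\gamma<\beta}[i]_{\gamma+1}.\tag{2.1}$$

A *probe* in a metric space $X$ is a continuous map $e:Y\to X$ from a nonempty Polish space. A nonempty open set $p\subseteq Y$ *sees* a Borel set $B\subseteq X$ if $e^{-1}(B)$ is nonmeager in $p$. It *forces* $B$ if $e^{-1}(B)$ is comeager in $p$. We say that $e$ sees $B$ if $Y$ does. If $p$ sees $B$, then some nonempty open subset of $p$ forces $B$. A probe sees an open set exactly when its range meets that set.

A structure $A$ has an *orbit probe*. Its domain is the space of bijections $\omega\to A$, and it sends a bijection to the induced copy of $A$. A tuple of distinct elements of $A$ names the open set of bijections that begin with it. We use Vaught's theorem [15]; see also [9].

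**(V)** For each $\Sigma^0_\alpha$ set $B$ of structures and each $n\ge0$, there is a $\Sigma_\alpha$ formula that holds of an injective $n$-tuple $\bar a$ in a structure exactly when $\bar a$ sees $B$. For a continuous Polish group action and a $\Sigma^0_\alpha$ set $B$, the set $B^\Delta=\{x:\{g:gx\in B\}\text{ is nonmeager}\}$ is invariant and $\Sigma^0_\alpha$.

Let $\iota:\mathrm{LD}(K)\to I$ send each copy to its index. By (V),
$$U\in\tau_\alpha\iff\iota^{-1}(U)\text{ is }\Sigma^0_\alpha\text{ in }\mathrm{LD}(K).\tag{2.2}$$

Fix a tower $\mathcal T$ on $I$.

- A map $f:Z\to I$ is *$\mathcal T$-measurable* if $f^{-1}(U)\in\Sigma^0_\alpha(Z)$ whenever $U\in\tau_\alpha$.
- Probes $(e_i)_{i\in I}$ in $X$ are *adapted* to $\mathcal T$ if $\{i:e_i\text{ sees }B\}\in\tau_\alpha$ whenever $B\in\Sigma^0_\alpha(X)$.

Our main technical result is the following.

**Lifting Theorem.** Let $\mathcal T$ be finitely based, let $Z$ be any subspace of $\omega^\omega$, and let $f:Z\to I$ be $\mathcal T$-measurable. Let $(e_i:Y_i\to X)_{i\in I}$ be adapted to $\mathcal T$. Then there is a continuous $\Gamma:Z\to X$ with $\Gamma(z)\in\operatorname{ran}(e_{f(z)})$ for every $z\in Z$.

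## 3. True stages

We use a variant of Montalbán's true stages [13]; see [8] for their use on Baire space. The successor step is Dekker's method of non-deficiency stages. We need one finite string to exclude events at infinitely many levels at once, which is property (S5) below, so we give a full construction.

Fix $Z\subseteq\omega^\omega$ and $\eta<\omega_1$. A *row* is a sequence $(D_\beta)_{\beta\le\eta}$ of pairwise disjoint sets with $D_\beta\in\Sigma^0_{\beta+1}(Z)$. The letters $r,s,t,u$ denote finite strings, and "almost all" means all but finitely many.

**Lemma 3.1.** Given countably many rows, there are partial orders $\preceq_\beta$ ($\beta\le\eta$) on $\omega^{<\omega}\cup Z$ with the following properties. Write
$$[s]_\beta=\{z\in Z:s\preceq_\beta z\},\qquad T_\beta(z)=\{s\in\omega^{<\omega}:s\preceq_\beta z\}.$$

- **(S1)** $\preceq_0$ is the initial segment relation. The relations decrease as $\beta$ increases, and at limits they are the intersection of the earlier ones.
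- **(S2)** Let $r\subseteq s\preceq_\beta x$. If $r\preceq_\beta x$, then $r\preceq_\beta s$. If $r\preceq_{\beta+1}x$, then $r\preceq_{\beta+1}s$.
- **(S3)** $T_\eta(z)$ is infinite for every $z\in Z$.
- **(S4)** If $D$ is a given row and $z\in D_\beta$, then $[s]_\beta\subseteq D_\beta$ for almost all $s\in T_\eta(z)$.
- **(S5)** If $D$ is a given row and $z\in Z\setminus\bigcup_\beta D_\beta$, then almost all $s\in T_\eta(z)$ satisfy $[s]_{\beta+1}\cap D_\beta=\emptyset$ simultaneously for every $\beta<\eta$.

*Proof.* **Enlarging the list of rows.** For $1\le\beta\le\eta$, every $\Sigma^0_\beta(Z)$ set is the union of a row whose entries at levels $\ge\beta$ are empty. For successor $\beta$, use one entry. For limit $\beta$, write the set as $\bigcup_kF_k$ with $F_k\in\Pi^0_{\gamma_k}$ and $1\le\gamma_0<\gamma_1<\dots<\beta$. Then put $F_k\setminus\bigcup_{l<k}F_l$ at level $\gamma_k$.

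Each $\Sigma^0_{\beta+1}$ set is a countable union of complements of $\Sigma^0_\beta$ sets. Closing off, we obtain a list $(D^n)_{n\in\omega}$ of rows, including the given ones, such that
$$\text{if }\beta\ge1\text{ and }z\in D^m_\beta,\text{ then }\ z\in Z\setminus\bigcup_{\gamma<\beta}D^n_\gamma\subseteq D^m_\beta\ \text{ for some }n.\tag{3.1}$$

**Construction.** Along with $\preceq_\beta$ we define thresholds $\theta_\beta(s)\in\omega$. They are nonincreasing in $\beta$, and $r\preceq_\beta s$ implies $\theta_\beta(r)\le\theta_\beta(s)$. Let $\theta_0(s)=|s|$. At limits, intersect the relations and take the minimum of the thresholds.

Given $\preceq_\beta$, put
$$R_\beta(s)=\{n:[s]_\beta\subseteq D^n_\beta\},\qquad R_\beta(z)=\{n:z\in D^n_\beta\}.$$
These sets increase along $\preceq_\beta$. Call $n$ *$\beta$-new at $s$* if $n\in R_\beta(s)$ and $n\notin R_\beta(r)$ for all $r\prec_\beta s$. Define
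$$\theta_{\beta+1}(s)=\min\big(\{\theta_\beta(s)\}\cup\{n:n\text{ is }\beta\text{-new at }s\}\big).$$
Declare $s\preceq_{\beta+1}x$ if $s\preceq_\beta x$ and the sets $R_\beta(s)$ and $R_\beta(x)$ agree below $\theta_{\beta+1}(s)$.

If $r\prec_{\beta+1}s$, then no number below $\theta_{\beta+1}(r)$ is $\beta$-new at $s$. Hence $\theta_{\beta+1}(r)\le\theta_{\beta+1}(s)$, and transitivity of $\preceq_{\beta+1}$ follows.

The first clause of (S2) at $\beta$ implies the second, since $R_\beta(r)\subseteq R_\beta(s)\subseteq R_\beta(x)$. The second clause at $\beta$ implies the first at $\beta+1$, and the first passes to limits. So (S1) and (S2) hold.

**Verification.** Fix $z\in Z$. We first observe:

$(*)$ If $z\notin\bigcup_{\gamma<\beta}D^n_\gamma$, $s\in T_\beta(z)$ and $\theta_\beta(s)>n$, then $[s]_{\gamma+1}\cap D^n_\gamma=\emptyset$ for all $\gamma<\beta$.

Indeed, for $z'\in[s]_{\gamma+1}$, the sets $R_\gamma(z)$, $R_\gamma(s)$ and $R_\gamma(z')$ agree at $n$.

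We prove three statements by simultaneous induction on $\beta\le\eta$.

*(a) $T_\beta(z)$ is infinite.* Let $s\subset z$ with $s\notin T_\beta(z)$. There is $\gamma<\beta$ with $s\in T_\gamma(z)\setminus T_{\gamma+1}(z)$. The least $n\in R_\gamma(z)\setminus R_\gamma(s)$ satisfies $n<\theta_{\gamma+1}(s)$.

By (a) and (c) at $\gamma$, there is a shortest $u\in T_\gamma(z)$ with $n\in R_\gamma(u)$. It properly extends $s$, and $n$ is $\gamma$-new at $u$. Since $R_\gamma(u)$ and $R_\gamma(z)$ agree below $n$, we get
$$u\in T_{\gamma+1}(z),\qquad \theta_{\gamma+1}(u)\le n<\theta_{\gamma+1}(s).$$
If $u\notin T_\beta(z)$, repeat with $u$, which fails at a level above $\gamma$. The successive values of $n$ strictly decrease. So the process stops at an extension of $s$ in $T_\beta(z)$.

*(b) $\theta_\beta$ tends to infinity along $T_\beta(z)$.* Suppose $s\in T_\beta(z)$ and $\theta_\beta(s)=n\neq|s|$. Then $n$ is $\gamma$-new at $s$ for some $\gamma<\beta$. So $z\in D^n_\gamma$, which determines $\gamma$, since the entries of a row are disjoint. Moreover, $s$ is the shortest member of $T_\gamma(z)$ with $n\in R_\gamma(s)$. Hence $\theta_\beta$ takes each value at most twice on $T_\beta(z)$.

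*(c) If $z\in D^m_\beta$, then $[s]_\beta\subseteq D^m_\beta$ for almost all $s\in T_\beta(z)$.* For $\beta=0$, the set $D^m_0$ is open. For $\beta\ge1$, combine (3.1), (b) and $(*)$.

Now (S3) follows from (a), (S4) from (c), and (S5) from (b) and $(*)$. ∎

## 4. Proof of the Lifting Theorem

In Steps 1 and 2 we assume that $\tau_1$ is indiscrete. Step 3 removes this assumption.

### Step 1. Coherent guesses

Choose $\eta\geq 1$ with $\tau_\eta$ discrete. Apply Lemma 3.1 to the following rows, for all $i\in I$:

- for each $\beta\le\eta$, the row with $f^{-1}(\uparrow_{\beta+1}i)$ at level $\beta$ and empty entries elsewhere;
- the row $D^i_\beta=f^{-1}(\uparrow_{\beta+1}i\setminus[i]_{\beta+1})$, for $\beta\le\eta$.

The entries at level $\beta$ are $\Sigma^0_{\beta+1}$, because $\uparrow_{\beta+1}i$ is $\tau_{\beta+1}$-open and $\{j:j\sqsubseteq_{\beta+1}i\}$ is $\tau_{\beta+1}$-closed. The entries of $D^i$ are disjoint by (2.1).

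Call a string $s$ *sure of $i$* if $[s]_\eta\ne\emptyset$ and
$$f([s]_\beta)\subseteq\ \uparrow_{\beta+1}i\quad\text{for every }\beta\le\eta.\tag{4.1}$$
In that case $f$ is constantly $i$ on $[s]_\eta$. So $i$ is unique, and we denote it by $i_s$. For sure strings $s,t$,
$$s\preceq_\beta t\ \Longrightarrow\ i_s\sqsubseteq_{\beta+1}i_t,\tag{4.2}$$
because $\emptyset\ne[t]_\eta\subseteq[s]_\beta$.

**Claim.** Almost all $s\in T_\eta(z)$ are sure of $i=f(z)$.

Call $\beta\ge1$ *exceptional* if $\uparrow_{\beta+1}i\ne[i]_\beta$. By (F2) and (S4), almost all $s\in T_\eta(z)$ satisfy (4.1) at all exceptional levels. Since $z$ lies in no entry of $D^i$, almost all also satisfy the conclusion of (S5) for $D^i$. Fix such an $s$. We prove (4.1) by induction on $\beta$.

The case $\beta=0$ is trivial. Let $\beta\ge1$ be nonexceptional, and let $z'\in[s]_\beta$. For each $\gamma<\beta$, we have $f(z')\in\ \uparrow_{\gamma+1}i$ by induction, and $z'\notin D^i_\gamma$. Thus $f(z')\in[i]_{\gamma+1}$. By (2.1), $f(z')\in[i]_\beta=\ \uparrow_{\beta+1}i$. This proves the claim.

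### Step 2. The construction

Fix a complete metric and a countable base on each $Y_i$. A *position* is a nonempty basic open subset of some $Y_i$, tagged with $i$.

For $\beta\ge1$, write $p\le_\beta q$ if $q$ forces every $\Pi^0_\beta$ set that $p$ forces. Equivalently, $p$ sees every $\Sigma^0_\beta$ set that $q$ sees. There is a $\Pi^0_\beta$ set $C_\beta(p)$, forced by $p$, such that
$$q\text{ forces }C_\beta(p)\ \Longrightarrow\ p\le_\beta q.$$
To obtain it, intersect one counterexample for each of the countably many $q$ with $p\not\le_\beta q$. Put $C_0(p)=X$.

By recursion on length, we assign to each sure string $t$ a position $p_t\subseteq Y_{i_t}$ and an open set $V_t\subseteq X$. Both will have diameter at most $2^{-|t|}$, and $e_{i_t}(p_t)\subseteq V_t$. For sure $s\subsetneq t$ we require:

1. $V_t\subseteq V_s$;
2. if $s\preceq_\beta t$ and $\beta\ge1$, then $p_s\le_\beta p_t$;
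3. if $s\preceq_\eta t$, so that $i_s=i_t$, then $\overline{p_t}\subseteq p_s$.

If $t$ has no sure proper initial segment, any sufficiently small $p_t$ and $V_t$ will do. Otherwise we adapt the chain argument from Ash's metatheorem [2, 13].

For $s\subsetneq t$, let $\ell(s)$ be the largest $\beta\le\eta$ with $s\preceq_\beta t$. It exists by (S1). Let $s_0$ be the longest sure proper initial segment of $t$. Given $s_m$, put $\alpha_m=\ell(s_m)$. Let $s_{m+1}$ be the longest sure $s\subsetneq t$ with $\ell(s)>\alpha_m$, if there is one. This gives
$$s_0\supsetneq\dots\supsetneq s_k,\qquad \alpha_0<\dots<\alpha_k.$$
By (S2), $s_{m+1}\preceq_{\alpha_m+1}s_m$. Hence
$$p_{s_{m+1}}\le_{\alpha_m+1}p_{s_m}.\tag{4.3}$$

Put
$$B_m=V_{s_0}\cap\bigcap_{l\le m}C_{\alpha_l}(p_{s_l}).$$
This set is $\Sigma^0_{\alpha_m+1}$. We claim that $p_{s_m}$ sees $B_m$. For $m=0$, it even forces $B_0$. If $p_{s_m}$ sees $B_m$, then so does $p_{s_{m+1}}$, by (4.3). Since $p_{s_{m+1}}$ forces $C_{\alpha_{m+1}}(p_{s_{m+1}})$, it sees $B_{m+1}$.

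There are two cases.

- If $\alpha_k=\eta$, then $i_t=i_{s_k}$. Choose $p_t$ forcing $B_k$ with $\overline{p_t}\subseteq p_{s_k}$.
- If $\alpha_k<\eta$, then $i_{s_k}\sqsubseteq_{\alpha_k+1}i_t$ by (4.2). Since the probes are adapted, $e_{i_t}$ sees $B_k$. Choose $p_t\subseteq Y_{i_t}$ forcing $B_k$.

In either case, some point of $p_t$ maps into $V_{s_0}$. Choose a small neighborhood $V_t\subseteq V_{s_0}$ of its image. Shrink $p_t$ around that point so that it is small and maps into $V_t$. Shrinking preserves forcing.

Requirement 1 is now clear. For requirement 2, let $s\prec_\beta t$ be sure, and let $m$ be least with $\alpha_m\ge\beta$. Then $s\subseteq s_m$, so $s\preceq_\beta s_m$ by (S2). Therefore $p_s\le_\beta p_{s_m}\le_\beta p_t$. When $\beta=\eta$, the same reasoning gives $\overline{p_t}\subseteq p_{s_k}\subseteq p_s$, which is requirement 3.

Now let $z\in Z$. By Step 1, the sure members of $T_\eta(z)$ form an infinite $\preceq_\eta$-chain, and they are sure of $f(z)$. By requirement 3, their positions have exactly one common point $y\in Y_{f(z)}$. Set $\Gamma(z)=e_{f(z)}(y)$.

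By requirement 1, $\Gamma(z)\in V_s$ for *every* sure $s\subset z$. Each $z\in Z$ has arbitrarily long sure initial segments, so $\Gamma$ is continuous.

### Step 3. Arbitrary $\tau_1$

Each class $[i]_1$ is a union of sets $\uparrow_2j$, so it is $\tau_2$-open by (F1). Hence $Z=\bigcup_kZ_k$, where each $Z_k$ is closed in $Z$ and $f(Z_k)$ lies in one such class.

For open $V\subseteq X$, the set $Z(V)=\{z:e_{f(z)}\text{ sees }V\}$ is open in $Z$. Steps 1 and 2 give the following.

$(**)$ If $P\subseteq Z(V)$, there is a continuous $g:P\cap Z_k\to V$ with $g(z)\in\operatorname{ran}(e_{f(z)})$.

Indeed, suppose $P\cap Z_k\neq\emptyset$. Restrict the tower to the relevant class $[i]_1$, and restrict each probe $e_j$ of that class to the nonempty open set $e_j^{-1}(V)$. All hypotheses are preserved, and the first topology is now indiscrete.

We build successively finer countable partitions of $Z$ into nonempty relatively clopen pieces. For a piece $P$, let $k(P)$ be least with $P\cap Z_{k(P)}\ne\emptyset$. Each piece carries an open set $V_P$ with $P\subseteq Z(V_P)$, and a map $g_P:P\cap Z_{k(P)}\to V_P$ as in $(**)$. Start with $P=Z$ and $V_P=X$.

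At stage $n$, each $z\in P$ has a clopen neighborhood $P'\subseteq P$ and an open set $V'\subseteq V_P$, both of diameter at most $2^{-n}$, with
$$P'\subseteq Z(V'),\qquad g_P(P'\cap Z_{k(P)})\subseteq V'.$$
If $z\in Z_{k(P)}$, take $V'$ around $g_P(z)$. Otherwise, take a small $V'\subseteq V_P$ meeting $\operatorname{ran}(e_{f(z)})$, and take $P'$ disjoint from $Z_{k(P)}$.

Pass to a countable subcover of $P$ and make it disjoint. Each resulting piece $P'$ keeps its $V'$. If $k(P')=k(P)$, let $g_{P'}$ be the restriction of $g_P$. Otherwise obtain $g_{P'}$ from $(**)$.

Let $P_n$ be the successive pieces containing $z$. The numbers $k(P_n)$ are nondecreasing and bounded, so they are eventually equal to some $k$. Since $Z_k$ is closed and the diameters tend to $0$, we have $z\in Z_k$. Thus $g_{P_n}(z)$ is eventually defined and constant. Call this value $\Gamma(z)$. It lies in $\operatorname{ran}(e_{f(z)})$ and in every $V_{P_n}$, so $\Gamma$ is continuous. ∎

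## 5. Proofs of Theorems A and B

**Proof of Theorem A(1).** A map with a lift is a morphism, by (2.2). Conversely, let $h$ be a morphism.

If $K$ is finitely based, apply the Lifting Theorem to its tower, the map $\iota$, and the orbit probes of the structures $A'_{h(i)}$. If $K'$ is finitely based, apply it to the tower of $K'$, the map $h\circ\iota$, and the orbit probes of the $A'_j$. In both cases the hypotheses follow from (V) and (2.2). ∎

### Realizing towers

We use two standard facts about back-and-forth relations; see [1] and [2, Ch. 15].

**Pairs.** For each $\beta<\omega_1$ there are structures $P_\beta,Q_\beta$ of finite signature such that the $\Sigma_{\beta+1}$-theory of $P_\beta$ is properly contained in that of $Q_\beta$. In particular, their $\Sigma_\beta$-theories agree. For $\beta=0$, take an empty unary predicate and an infinite, coinfinite one. For $\beta=2\gamma>0$, take the orders $\omega^\gamma$ and $\omega^\gamma\cdot2$. For $\beta=2\gamma+1$, take $\omega^{\gamma+1}$ and $\omega^{\gamma+1}+\omega^\gamma$.

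**Composition.** The relation $\le_\beta$ holds between tuples in two disjoint unions if it holds summand by summand. This includes the summands where the tuples are empty.

The *sorted sum* of countably many structures is their disjoint union, with a unary predicate naming each summand. The *replicated sum* of a nonempty countable set of structures is the disjoint union of infinitely many copies of each. It carries a new equivalence relation whose classes, called *components*, are the summands.

Call a system $(A_j)_{j\in I}$ of structures, possibly with repetitions, *adapted* to $\mathcal T$ if every $\Sigma_\alpha$ sentence defines a set in $\tau_\alpha$.

**Lemma 5.1.**

1. Let $U\in\tau_{\beta+1}$. The system $[U,\beta]$, equal to $Q_\beta$ on $U$ and to $P_\beta$ elsewhere, is adapted.
2. A sorted sum of countably many adapted systems is adapted.
3. Let $(C_b)_{b\in\Lambda}$ be adapted to a tower $(\sigma_\alpha)$ on $\Lambda$. Let $S_j\subseteq\Lambda$ be nonempty sets such that $\{j:S_j\cap V\ne\emptyset\}\in\tau_\alpha$ whenever $V\in\sigma_\alpha$. Then the replicated sums $L_j$ of $\{C_b:b\in S_j\}$ form a system adapted to $\mathcal T$.

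*Proof.* Part (1) is immediate from the properties of the pairs.

For (2) and (3), suppose the $i$th sum satisfies $\psi(\bar a)$, where $\psi$ is $\Pi_\beta$. It suffices to show, by induction on $\beta$, that $\exists\bar x\,\psi$ holds throughout a $\tau_{\beta+1}$-neighborhood of $i$. If $\beta\ge1$, restrict to the $\tau_{\beta+1}$-open set of $j\sqsubseteq_\beta i$. If $\beta=0$, make no restriction, but use only the finitely many symbols occurring in $\psi$.

For (2), consider the finitely many sorts that $\bar a$ meets. Require that each of them contain, in the $j$th sum, a tuple that is $\ge_\beta$ the corresponding part of $\bar a$. This is a $\tau_{\beta+1}$-open condition on $j$. In every other sort, the $i$th summand is $\le_\beta$ the $j$th, since $j\sqsubseteq_\beta i$. Apply composition.

For (3), consider the finitely many components that $\bar a$ meets. For each of them, let $V\in\sigma_{\beta+1}$ be the set of $b$ such that $C_b$ contains a tuple $\ge_\beta$ that part of $\bar a$. Require $S_j$ to meet all these sets $V$. This is a $\tau_{\beta+1}$-open condition, and it lets us match those components with distinct components of $L_j$. The remainders are isomorphic to $L_i$ and $L_j$. We have $L_i\le_\beta L_j$ by the induction hypothesis and $j\sqsubseteq_\beta i$. Apply composition. ∎

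**Proof of Theorem A(2).** Let $\tau_\eta$ be discrete. List as $(U_k,\beta_k)$ the pairs $(U,\beta)$ with $\beta\le\eta$ and $U$ in a fixed countable base of $\tau_{\beta+1}$. Let $M=(M_j)_{j\in I}$ be the sorted sum of the systems $[U_k,\beta_k]$.

By Lemma 5.1, $M$ is adapted. Each $U_k$ is defined in $M$ by a $\Sigma_{\beta_k+1}$ sentence. So $M$ is a family whose tower is exactly $\mathcal T$.

Let $h$ be a morphism from the tower of a family into $\mathcal T$. For each $k$, the characteristic function of $h^{-1}(U_k)$ is a morphism into the tower of $\{P_{\beta_k},Q_{\beta_k}\}$. Lift each of these by part (1), and take the sorted sum of the outputs. ∎

### Criteria

**Proposition 5.2.** Let $E$ be any equivalence relation on a metric space, and let $K$ be finitely based. Then $K$ is $E$-learnable if and only if there are probes adapted to its tower whose ranges lie in pairwise distinct $E$-classes.

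*Proof.* Given a reduction, compose it with the orbit probes and use (V). Given the probes, apply the Lifting Theorem to $\iota$. ∎

**Proof of Theorem B.** Part (1) follows from Theorem A(1).

For (2), a tower on $k$ points is determined by the matrix
$$\rho(i,j)=\min\{\alpha:i\not\sqsubseteq_\alpha j\}\qquad(i\ne j).$$
The identity is a morphism from $\rho$ to $\rho'$ exactly when $\rho\le\rho'$ entrywise. A finite product of well-orders is a well-quasi-order. So the matrices of the families that fail the criterion have finitely many minimal elements. By Theorem A(1), the corresponding towers are as required.

For (3), apply Proposition 5.2. Given adapted probes, choose $x_i\in\operatorname{ran}(e_i)$. Then $e_i$ sees an invariant set $B$ exactly when $x_i\in B$. Conversely, given the points $x_i$, the probe $g\mapsto gx_i$ sees $B$ exactly when $x_i\in B^\Delta$. These probes are therefore adapted, by (V). ∎

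## 6. Proof of Theorem C

### Part (1)

Let $I=\{3,4,\dots\}\cup\{\omega\}$. For $n\in I$, let $O_n$ be the graph consisting of one cycle of each finite length $k$ with $3\le k\le n$. Define families $H$ and $G$ as follows.

- For every $n\in I$, $H_n$ is $O_n$ together with infinitely many isolated vertices.
- For finite $n$, $G_n$ is $O_n$ together with one two-way infinite path.
- $G_\omega=O_\omega$.

**The towers agree.** In either family, a finite induced subgraph of the $n$th member embeds into the $m$th for all $m\ge n$. A finite induced subgraph of the $\omega$th member embeds into an earlier member. Containing an $n$-cycle is an existential property. So the nonempty $\tau_1$-open sets are the intervals $[n,\omega]$ with $n$ finite.

It follows that every finite $n$ is $\tau_2$-isolated and that $\tau_3$ is discrete. Suppose $\bar a$ satisfies a $\Pi_1$ formula in $G_\omega$, and take a finite $n$ with $\bar a\subseteq O_n$. Every finite induced subgraph of $G_n$ containing $O_n$ embeds into $G_\omega$ over $O_n$. So the formula holds of $\bar a$ in $G_n$. The same conclusion holds for $H$, since $H_\omega$ is the increasing union of the $H_n$. In both families, therefore, the $\tau_2$-open sets containing $\omega$ are exactly the cofinite ones.

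**The equivalence relation.** Let $x\mathrel Ey$ if $x=y$, or if $x$ and $y$ are copies of the same member of $G$. This relation is Borel, and it learns $G$. Suppose that $\Gamma$ witnesses that $H$ is $E$-learnable.

For $4\le n\le\omega$, the set $\{n\}$ is not $\tau_1$-closed. By (2.2), the copies of $H_n$ cannot all be sent to a single point. So on these members $\Gamma$ lifts an injection $h:[4,\omega]\to I$. Being $\tau_1$-continuous, $h$ is strictly increasing. Hence $h(n)$ is finite for finite $n$, $h(n)\to\infty$, and $h(\omega)=\omega$.

We build a vertex $v$ and finite graphs $F_4\subset F_5\subset\cdots$ on initial segments of $\omega$ such that:

- $F_n$ is a copy of $O_n$ together with at least $n$ isolated vertices;
- for every $z\in\mathrm{LD}(H)$ extending $F_n$, the connected component of $v$ in $\Gamma(z)$ has more than $h(n+1)$ vertices.

Take a copy $z$ of $H_4$, and choose $v$ on the infinite path of $\Gamma(z)$. By continuity, a long initial segment of $z$ serves as $F_4$.

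Given $F_n$, extend it to a copy $z$ of $H_{n+1}$. The finite components of $\Gamma(z)\cong G_{h(n+1)}$ have at most $h(n+1)$ vertices. So $v$ again lies on the infinite path, and a long initial segment of $z$ serves as $F_{n+1}$.

The union of the $F_n$ is a copy of $H_\omega$, and in its image the component of $v$ is infinite. But $G_\omega$ has no infinite component. This is a contradiction. ∎

### Part (2)

One direction is Theorem A(1). For the other, suppose that the tower $\mathcal T$ of $K$ is not finitely based, with failure at $i$.

By hypothesis, $\{j\}=[j]_\omega$ is $\tau_\omega$-closed for every $j$. So $\tau_{\omega+1}$ is discrete, and the failure involves only finite $\beta$.

Let $M$ be the family constructed for Theorem A(2). We will build an adapted system $(L_j)$ of replicated sums. Let $N_j$ be the sorted sum of $M_j$ and $L_j$. Then $N$ also has tower $\mathcal T$. We will show that the identity does not lift from $M$ to $N$. It then fails to lift either from $M$ to $K$ or from $K$ to $N$, as required.

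Let $\bar a$ be an injective tuple in $M_i$, and let $F$ be the finite set of sorts it meets. For finite $\beta\ge1$, put
$$W_\beta=[i]_\beta\cap\bigcap\{U_k:k\in F,\ \beta_k=\beta,\ i\in U_k\}.$$
By hypothesis, this is a $\tau_{\beta+1}$-open neighborhood of $i$.

**Claim.** If $\bar a$ forces a $\Pi^0_\beta$ set $R$ and sees a $\Sigma^0_\beta$ set $S$, then $R\cap S$ contains a copy of $M_j$ for every $j\in W_\beta$.

By (V), "forces $R$" is expressed by a $\Pi_\beta$ formula and "sees $S$" by a $\Sigma_\beta$ formula. The latter is witnessed by a $\Pi_{\beta-1}$ property of some tuple $\bar a\bar c$.

Let $j\in W_\beta$. Corresponding sorts of $M_i$ and $M_j$ have the same $\Sigma_\beta$-theory. For $k\in F$, the $\Sigma_{\beta+1}$-theory of sort $k$ of $M_i$ is contained in that of sort $k$ of $M_j$. Indeed:

- if $\beta_k<\beta$, the two sorts are equal;
- if $\beta_k>\beta$, they have the same $\Sigma_{\beta+1}$-theory;
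- if $\beta_k=\beta$, the inclusion follows from the definition of $W_\beta$.

So we can match $\bar a\bar c$ with a tuple $\bar b\bar d$ in $M_j$, at level $\beta$ on the sorts in $F$ and at level $\beta-1$ on the others. By composition,
$$(M_i,\bar a)\le_\beta(M_j,\bar b),\qquad (M_i,\bar a\bar c)\le_{\beta-1}(M_j,\bar b\bar d).$$
Thus $\bar b$ forces $R$ and sees $S$. This proves the claim.

In each of the two cases below, $L_i$ has a component of a designated type $C_{b^*}$. Suppose that $\Gamma$ lifts the identity from $M$ to $N$. By the Baire category theorem, there are $x\in\omega$ and a tuple $\bar a$ in $M_i$ forcing the set
$$\{z:\text{in }\Gamma(z),\ x\text{ lies in a component of type }C_{b^*}\}.$$
We apply the claim to this $\bar a$.

**Case 1: $\uparrow_{\beta+1}i$ is not $\tau_{\beta+1}$-open, for some finite $\beta\ge1$.**

Let $V_0\supseteq V_1\supseteq\cdots$ be a base of $\tau_{\beta+1}$-open neighborhoods of $i$. Let $d(j)\le\omega$ be the number of $n$ with $j\in V_n$. For finite $c$, the set $\{j:d(j)\ge c\}$ is $\tau_{\beta+1}$-open. The set $\{j:d(j)=\omega\}=\ \uparrow_{\beta+1}i$ is a union of classes $[j]_{\beta+1}$, so it is $\tau_{\beta+2}$-open.

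Let $\Lambda=\{(c,\varepsilon):c\le\omega,\ \varepsilon\in\{0,1\}\}$, with the following tower:

- below level $\beta$, it is indiscrete;
- $\sigma_\beta$ is generated by $\{\varepsilon=1\}$ and the sets $\{c>n\}$ for $n<\omega$;
- $\sigma_{\beta+1}$ is the product of the order topology and the discrete topology;
- above level $\beta+1$, it is discrete.

Let $(C_b)$ be the sorted sum of the systems $[U,\beta-1]$ over the listed generators $U$ of $\sigma_\beta$. Put
$$S_j=\{(c,\varepsilon):\varepsilon=1\text{ or }c\le d(j)\},\qquad b^*=(\omega,0).$$

We check the hypothesis of Lemma 5.1(3) for a nonempty $V\in\sigma_\alpha$. If $V$ contains a point with $\varepsilon=1$, as it must when $\alpha\le\beta$, then it meets every $S_j$. Otherwise it meets $S_j$ exactly when $d(j)\ge c_0$, where $c_0$ is least with $(c_0,0)\in V$. When $\alpha=\beta+1$, $c_0$ is finite. So the condition on $j$ is always $\tau_\alpha$-open, and $(L_j)$ is adapted.

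The condition "$x$ lies in a component with $\varepsilon=0$" is $\Pi^0_\beta$ in $z$. The condition "$x$ lies in a component with $c>n$" is $\Sigma^0_\beta$ in $z$. The tuple $\bar a$ forces both. By the claim, $d(j)>n$ for all $j\in W_\beta$ and all $n$. Hence $\uparrow_{\beta+1}i=W_\beta$ is $\tau_{\beta+1}$-open, a contradiction.

**Case 2: $\uparrow_{\delta+1}i\ne[i]_\delta$ for infinitely many finite $\delta$, say $1\le\delta_0<\delta_1<\cdots$.**

Choose $V_n\in\tau_{\delta_n+1}$ containing $i$ such that $J_n=[i]_{\delta_n}\setminus V_n$ is nonempty. Each $J_n$ is $\tau_{\delta_n+1}$-closed. These sets are pairwise disjoint, by (2.1).

Let $\Lambda$ be the set of finite subsets of $\omega$, and let $\Lambda_n=\{b\in\Lambda:n\in b\}$. For $\alpha\le\omega$, let $\sigma_\alpha$ be generated by the $\Lambda_n$ with $\delta_n\le\alpha$ and the complements of the $\Lambda_n$ with $\delta_n<\alpha$. Let the higher levels be discrete. Let $(C_b)$ be the sorted sum of the systems $[\Lambda_n,\delta_n-1]$. Put $S_j=\Lambda_n$ if $j\in J_n$, and $S_j=\Lambda$ if $j$ lies in no $J_n$. Take $b^*=\emptyset$.

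A nonempty $V\in\sigma_\alpha$ with $\alpha\le\omega$ misses only finitely many $\Lambda_n$, and each of these has $\delta_n<\alpha$. So $\{j:S_j\cap V=\emptyset\}$ is $\tau_\alpha$-closed. Above $\omega$, $\tau_\alpha$ is discrete. Thus $(L_j)$ is adapted, by Lemma 5.1(3).

Choose $n$ with $\delta_n\ne\beta_k$ for all $k\in F$. Then $W_{\delta_n}=[i]_{\delta_n}\supseteq J_n$. The tuple $\bar a$ forces the $\Pi^0_{\delta_n}$ condition "$x$ lies in a component $C_b$ with $n\notin b$". By the claim, with $S$ the whole space, $L_j$ has such a component for $j\in J_n$. This contradicts $S_j=\Lambda_n$. ∎

## 7. Proof of Theorem D

In a two-point tower, the first level $\alpha$ that is not indiscrete is a successor ordinal. Call the tower $\mathcal D_\alpha$ if $\tau_\alpha$ is discrete, and $\mathcal S_\alpha$ if exactly one point is open. Order these towers as
$$\mathcal D_1<\mathcal S_1<\mathcal D_2<\mathcal S_2<\cdots.$$
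Each has an injective morphism into every later one. By Theorem A, the towers of the $E$-learnable pairs form an initial segment $\mathcal P(E)$. It contains $\mathcal D_1$ if $E$ has at least two classes.

Lifting to a pair and then applying its reduction to $E$ gives the following.

$(\dagger)$ If $\mathcal S_\alpha\in\mathcal P(E)$, there are distinct $E$-classes $a,b$ with this property: for every $Z\subseteq\omega^\omega$ and every $U\in\Sigma^0_\alpha(Z)$, some continuous map sends $U$ into $a$ and $Z\setminus U$ into $b$. The same holds with $\mathcal D_\alpha$ and $\Delta^0_\alpha(Z)$.

**Part (1).** Either $\mathcal P(E)$ has a greatest element $\mathcal D_\gamma$, or it consists of all the two-point towers of level at most some $\gamma\le\omega_1$. Every pair in an $E$-learnable family is $E$-learnable. So such a family is a $\Sigma_\gamma$-antichain in the first case and a $\Sigma_\gamma$-poset in the second.

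Conversely, in a finite $\Sigma_\gamma$-antichain, $\tau_\gamma$-clopen sets separate points. In a $\Sigma_\gamma$-poset, any two points are separated by a $\tau_\alpha$-open set for some successor $\alpha\le\gamma$. Apply $(\dagger)$ to finitely many separating sets. This gives a reduction to a finite power of $E$, and hence to $E$.

**Part (2).** We first show that $\mathcal D_\alpha\in\mathcal P(E^+)$ implies $\mathcal S_\alpha\in\mathcal P(E^+)$. View the classes $a,b$ from $(\dagger)$ as sets of $E$-classes. Since $\Delta^0_\alpha$ is closed under complements, we may assume $a\not\subseteq b$.

Write a given $U\in\Sigma^0_\alpha(Z)$ as a countable union of $\Delta^0_\alpha$ sets, and apply $(\dagger)$ to each. Merge the resulting sequences with a fixed enumeration of $b$. The result is continuous, and it enumerates $a\cup b$ on $U$ and $b$ off $U$. Taking $Z$ to be the learning domain of a pair with tower $\mathcal S_\alpha$ proves the implication.

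Thus $\mathcal P(E^+)$ consists of all the two-point towers of level at most some $\gamma$. Every $E^+$-learnable family is therefore a $\Sigma_\gamma$-poset. Conversely, by $(\dagger)$, every $\Sigma_\gamma$-poset is $(E^+)^\omega$-learnable. Finally,
$$(E^+)^\omega\le_c((=_\omega)\times E)^+\le_cE^+.$$
The strategy of passing from pairs to families follows [7].

**Part (3).** The reduction $E_3\le_cZ_0$ is classical; see [4]. For the converse, let $\Gamma$ witness that $K$ is $Z_0$-learnable.

Let $d(x,y)$ be the upper density of $x\triangle y$. This is a pseudometric whose zero set is $Z_0$. So it induces, through $\Gamma$, a metric on $I$. For fixed $y$, the function $d(\cdot,y)$ is a limsup of continuous functions, so $\{x:d(x,y)<r\}$ is $\Sigma^0_2$. By (2.2), every open ball in $I$ belongs to $\tau_2$, and hence so does every metrically open set.

In a countable metric space, clopen sets separate points: use balls whose radii are not among the distances. So countably many $\tau_2$-clopen sets separate the points of $I$. The relation $E_0$ learns $\{\omega,\omega^*\}$ [3], whose tower is $\mathcal D_2$. Applying $(\dagger)$ to each separating set gives a reduction to $E_0^\omega=E_3$.

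**Part (4).** Louveau and Rosendal [12] proved that embeddability of countable combinatorial trees (connected acyclic graphs) is a complete analytic quasi-order.

For such a tree $G$ on $\omega$, let $I_G$ be the poset of its vertices and edges, with $v<e$ when $v\in e$. Let $X_G\subseteq I_G^\omega$ consist of the sequences $v^\omega$ and $v^ne^\omega$, where $v\in e$ and $n\ge1$. This is a closed set. Let $E_G$ be equality of eventual values on $X_G$. We show that $G$ embeds into $H$ if and only if $E_G\le_{\rm Learn}E_H$.

An embedding induces a continuous reduction of $E_G$ to $E_H$. Conversely, use Theorem A(2) to obtain a family $K_G$ indexed by $I_G$, with $\tau_1$ the topology of upward closed sets and $\tau_2$ discrete. It is finitely based.

The $E_G$-classes are countable discrete spaces, so their inclusion maps are probes. An open set containing $v^\omega$ meets the class of each edge $e\ni v$, so these probes are adapted. By Proposition 5.2, $K_G$ is $E_G$-learnable.

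If $K_G$ is also $E_H$-learnable, the reduction induces an injection $I_G\to I_H$. The union of the classes indexed by an upward closed subset of $I_H$ is open in $X_H$. By (2.2), the injection therefore preserves the order. It sends vertices to vertices and edges to edges, so it gives an injective graph homomorphism $G\to H$. Between trees, such a map is an embedding. ∎
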